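\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}

\newcommand{\Ha}{\mathsf H}
\newcommand{\To}{\mathsf T}
\newcommand{\tm}[2]{\langle #1\rangle_{#2}}

\title{Hooks, Hares, and Tortoises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the tortoise sorts a word in $t$ passes through a stack, how many passes can the hare need? Defant and Kravitz conjectured that the hare needs at most $2t-2$ passes, and that it loses by at most $(m-5)/2$ passes on a word of length $m$. By cutting a word at its right-to-left maxima and following the pieces, we disprove both conjectures and find the exact bounds. The hare's time is unbounded already for $t=3$, and its largest loss on words of length $m\geq7$ is $m+1-\lceil\sqrt{8(m-1)}\,\rceil$. We then prove a joint limit law for the two sorting times of a random word. It shows that the proportion of words on which the hare loses tends to a limit strictly between $0$ and $1$, and that both conjectures fail for a positive proportion of all words.
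\end{abstract}

\section{Introduction}

A \emph{word} is a finite sequence of positive integers. Its terms are its \emph{entries} and their values are its \emph{letters}, so a letter may have several copies. A word is \emph{normalized} if its set of letters is $\{1,\ldots,k\}$ for some $k$. To send a word through a stack, we read its entries from left to right. Before pushing an entry $x$, we pop the top of the stack to the output for as long as the top is smaller than $x$. After the last push, we empty the stack. On permutations, this is West's stack-sorting map \cite{West}.

When letters repeat, we must decide whether $x$ also pops copies of itself. If it does not, we obtain the map \emph{hare}, written $\Ha$. If it does, we obtain the map \emph{tortoise}, written $\To$. Both were introduced by Defant and Kravitz \cite{DK}. For $f\in\{\Ha,\To\}$, let $\tm wf$ be the least $r\geq0$ such that $f^r(w)$ is weakly increasing. These maps have since been applied in combinatorics on words \cite{CR}, and Khan \cite{Khan} has compared the sorting times of variants that allow a bounded amount of repetition in the stack.

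The hare carries equal letters together, so one expects it to win. For instance, it sorts $22\cdots21$ in one pass. Defant and Kravitz discovered that it can lose. Call $w$ \emph{exceptional} if $\tm w\Ha>\tm w\To$. For each $t\geq3$, they constructed a word of length $2t+1$ with $\tm w\To=t$ and $\tm w\Ha=2t-2$. They conjectured that these examples are extreme in two senses: every exceptional word $w$ of length $m$ should satisfy
\begin{equation}\label{EqConj}
\tm w\Ha\leq2\tm w\To-2\qquad\text{and}\qquad\tm w\Ha-\tm w\To\leq\frac{m-5}{2}.
\end{equation}
They also asked how the proportion of exceptional words behaves as $m$ grows. These problems are parts of the following question.

\begin{question}\label{Quest}
For which $m,t,h$ is there a word $w$ of length $m$ with $\tm w\To=t$ and $\tm w\Ha=h$? How often is $h$ larger than $t$?
\end{question}

\begin{example}\label{ExamMain}
The tortoise sorts $4883772561$ in three passes:
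\[4883772561\to4837251678\to4321567788\to1234567788.\]
The hare needs five:
\[4883772561\to4325167788\to2341567788\to2314567788\to2134567788\to1234567788.\]
This word violates the first inequality in \eqref{EqConj}.
\end{example}

We answer the first part of Question \ref{Quest} completely. For $h>t$, such a word exists if and only if
\[t\geq3\qquad\text{and}\qquad m\geq h-1+2\left\lceil\frac{h-2}{t-2}\right\rceil\]
(Theorem \ref{ThmShortest}). This gives the sharp replacements for both conjectures, and we count the shortest words when $t-2$ divides $h-2$ (Theorem \ref{ThmCount}). For the second part, we find the joint limit law of the two sorting times (Theorem \ref{ThmLimit}). The proportion of exceptional words among normalized words of length $m$ converges to a number strictly between $0$ and $1$, and a positive proportion of normalized words violate both inequalities in \eqref{EqConj} (Corollary \ref{CorDensity}).

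Our method resembles a construction in Defant's work on postorder preimages \cite{Postorder}. There, certain edges of a decreasing tree are drawn as hooks on the plot of its postorder, and the hooks cut the plot into pieces that can be treated independently. This construction was extended to words in \cite{DK} in order to count preimages under one pass. Our pieces can be described by the hooks above one entry, and we follow them through many passes. For permutations, the device of appending a smallest entry and cutting at the right-to-left maxima appears in \cite{Average}. Zhang organized the resulting data into stack-sorting tableaux \cite{Zhang1} and used them to prove that the average sorting time of a permutation of length $n$, divided by $n$, converges \cite{Zhang2}. Our cell process is a version of that bookkeeping for repeated letters, and we prove everything that we need about it.

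We write $[k]=\{1,\ldots,k\}$ and $|w|$ for the length of $w$. The word $w_{>a}$ consists of the entries of $w$ that are larger than $a$. The symbol $f$ always denotes one of $\Ha$ and $\To$, and logarithms are natural.

\section{Hooks Above an Entry}

Write a nonempty word as $LnR$, where $n$ is a copy of the largest letter. We take the leftmost copy if $f=\Ha$ and the rightmost copy if $f=\To$. This entry empties the stack when it arrives and then stays at the bottom until the end. Hence,
\begin{equation}\label{EqRec}
f(LnR)=f(L)f(R)\,n.
\end{equation}
By induction, $\To(B)$ ends with a copy of the largest letter of $B$, and $\Ha(B)$ ends with all of the copies of that letter.

Equation \eqref{EqRec} says that $f(w)$ is the postorder reading of a binary plane tree with weakly decreasing labels. Its root is $n$, and its subtrees are built from $L$ and $R$. Plot the word $f(w)$. For each vertex with two children, draw a \emph{hook} that starts at the point of the left child, rises, and turns right to end at the point of the vertex. The points between the endpoints of this hook form the right subtree of the vertex. The hooks above a given entry are easiest to describe when that entry is the last and smallest one, so we allow ourselves to append the letter $0$.

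\begin{definition}\label{DefBoundary}
An entry of a word $u$ is an \emph{$\Ha$-record} if it is at least as large as every entry to its right. It is a \emph{$\To$-record} if it is strictly larger than every entry to its right. Write $u=B_1n_1B_2n_2\cdots B_kn_k$, where $n_1,\ldots,n_k$ are the $f$-records. Let
\[\partial_fu=f(B_1)f(B_2)\cdots f(B_k),\]
and let $\beta_f(u)$ be the least $r\geq0$ such that $\partial_f^ru$ is empty.
\end{definition}

Repeated use of \eqref{EqRec} gives
\[f(u0)=f(B_1)\cdots f(B_k)\,0\,n_k\cdots n_1.\]
The hooks above $0$ join the last entry of each nonempty $f(B_i)$ to $n_i$. They are nested, and they cut the entries to the left of $0$ into pieces $f(B_i)$, each of which is computed without reference to the others. Since $0$ pops nothing, $\partial_fu$ is also the output that has been produced at the moment when the last entry of $u$ is pushed.

The next lemma reduces the sorting time of any word to this situation. For $w=w_1\cdots w_m$ and $p\in[m]$, let $w^{(p)}=(w_1\cdots w_{p-1})_{>w_p}$.

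\begin{lemma}\label{LemReduce}
For every nonempty word $w$, we have
\[\tm wf=\max_p\beta_f\big(w^{(p)}\big)\leq\beta_f(w).\]
If every letter of $u$ is larger than $1$, then $\tm{u1}f=\beta_f(u)$.
\end{lemma}

\begin{proof}
If $v$ is a prefix of $u$, then $\partial_fv$ is a prefix of $\partial_fu$, since it is the output at an earlier moment. Entries that are at most $a$ never affect the movement of entries larger than $a$, so $(\partial_fu)_{>a}=\partial_f(u_{>a})$. Therefore, $\beta_f$ cannot increase when we pass to a prefix or delete all letters below a threshold.

Follow the entry $x=w_p$ through the stack. It pops no larger entry, and once it has been pushed, no larger entry can leave the stack before it does. The entries larger than $x$ that precede it in $f(w)$ therefore form the word $\partial_f(w^{(p)})$. By induction, those that precede it in $f^r(w)$ form $\partial_f^r(w^{(p)})$. The word $f^r(w)$ is weakly increasing if and only if all of these words are empty. This proves the first equality. The other two assertions follow from it and the previous paragraph.
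\end{proof}

\section{From Hooks to Cells}

To iterate $\partial_f$, we only need to know which letters lie in each piece. We record this by leaving the entries of $u$ in their original positions and separating the pieces with walls.

\begin{definition}\label{DefCells}
The \emph{cell process} of $f$ on $u$ runs as follows. In step $1$, delete the $f$-records and put a \emph{wall} at the position of each one. Walls at $e_1<e_2<\cdots$ determine the \emph{cells} $(0,e_1],(e_1,e_2],\ldots$.

In each later step, call a nonempty cell \emph{leading} if its largest remaining letter is at least as large as (for $\Ha$), or strictly larger than (for $\To$), every remaining letter to the right of the cell. From each leading cell, delete all copies (for $\Ha$) or the rightmost copy (for $\To$) of its largest remaining letter. Take down the right wall of every cell that is not leading.
\end{definition}

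\begin{example}\label{ExamCells}
Let $u=488377256$, so that $u1$ is the word in Example \ref{ExamMain}. The states after successive steps are
\begin{align*}
\To:&\qquad 48\,|\,37\,|\,25\,|\quad\to\quad4\,|\,3\,|\,2\,|\quad\to\quad\text{empty},\\
\Ha:&\qquad 4\,|\,|\,3\,|\,|\,25\,|\quad\to\quad432\,|\quad\to\quad32\,|\quad\to\quad2\,|\quad\to\quad\text{empty}.
\end{align*}
The hare's first step removes the letters that protect the walls. Its cells then merge, and it can delete only one letter at a time.
\end{example}

\begin{proposition}\label{PropCells}
After $r\geq1$ steps, every remaining entry lies in a cell, and
\[\partial_f^ru=f(B_1)\cdots f(B_k),\]
where $B_i$ is an arrangement of the letters remaining in the $i^\text{th}$ cell. In particular, the process deletes the last of the entries in step $\beta_f(u)$.
\end{proposition}

\begin{proof}
The case $r=1$ is Definition \ref{DefBoundary}. Assume the statement for $r$. A nonempty word $f(B_i)$ ends with its largest letter, and with all copies of that letter if $f=\Ha$. Thus, it contains an $f$-record of $\partial_f^ru$ exactly when its cell is leading, and its records are then the letters deleted from that cell in step $r+1$. Each nonempty factor between consecutive records, or before the first record, consists of the rest of a leading cell together with the nonleading cells immediately before it. These are the contents of the new cells. The last nonempty cell is leading, so nothing remains to the right of the last wall. Applying Definition \ref{DefBoundary} to $\partial_f^ru$ completes the induction.
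\end{proof}

The \emph{list} of a set of entries consists of its letters in decreasing order, written with multiplicity if $f=\To$ and without repetition if $f=\Ha$. The list of an interval of positions is the list of the entries that remain there.

\begin{lemma}\label{LemLists}
Each step after the first has the following properties.
\begin{enumerate}[(a)]
\item The list of an interval that is contained in a cell loses at most one term. If any of its entries remain, the interval is still contained in a cell.
\item The list of a leading cell loses its first term and no other.
\item If $e$ is a wall or $e=0$, then the list of the entries to the right of $e$, if nonempty, loses its first term and possibly others.
\end{enumerate}
For $e=0$, property (c) also holds in the first step.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from Definition \ref{DefCells}. For (c), consider the largest letter to the right of $e$. For $\To$, the cell containing its rightmost copy is leading. For $\Ha$, every cell containing a copy is leading. In the first step, these same copies are records.
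\end{proof}

Say that an interval $I$ \emph{dominates} an interval $I'$ if, whenever the list of $I'$ has an $i^\text{th}$ term, the list of $I$ has a strictly larger $i^\text{th}$ term. Domination keeps walls standing.

\begin{lemma}\label{LemStable}
Suppose that after step $r$, the first $j\geq1$ cells are $I_1,\ldots,I_j$. Let $I_{j+1}$ be the interval of all positions to their right. If $I_i$ dominates $I_{i+1}$ for all $i\in[j]$, then each of $I_1,\ldots,I_j$ is a leading cell in every later step until it is empty. Moreover, $\beta_f(u)$ is $r$ plus the length of the list of $I_1$.
\end{lemma}

\begin{proof}
The empty intervals among $I_1,\ldots,I_{j+1}$ form a final segment, and the largest letters of the others strictly decrease. Hence, every nonempty $I_i$ with $i\leq j$ is leading. By Lemma \ref{LemLists}, its list loses exactly its first term, while the list of $I_{j+1}$ loses at least its first term. The dominations therefore persist. The interval $I_1$ is the last to become empty.
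\end{proof}

We now compare the two processes. The hare keeps up with the tortoise for two steps, although Example \ref{ExamCells} shows that it can fall behind in the third.

\begin{lemma}\label{LemTwo}
Let $\lambda_r$ be the number of entries of $u$ that the tortoise deletes in step $r$. Then $\lambda_1\geq\lambda_2\geq\cdots$. Every entry that the tortoise deletes in its first two steps is also deleted by the hare in its first two steps.
\end{lemma}

\begin{proof}
After step $r$, the tortoise has $\lambda_r$ cells, and it deletes at most one entry from each in step $r+1$. This proves the first claim.

Every $\To$-record is an $\Ha$-record. Suppose that the tortoise deletes an entry $z$ from a cell $C$ in step $2$, and let $n$ be the $\To$-record that stood at the right end of $C$. If $z$ and $n$ have the same letter, then $z$ is an $\Ha$-record, so the hare deletes it in step $1$. Otherwise, $n$ is the only $\Ha$-record in $C$. In this case, $C$ is also a cell of the hare after step $1$, with the same remaining entries. Every entry that the hare has left to the right of $C$ has also been left by the tortoise. Hence, $C$ is leading for the hare, which deletes $z$ in step $2$.
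\end{proof}

\section{Extremal Words}

We begin with a construction. Let $h>t\geq3$, and put $K=\lceil(h-2)/(t-2)\rceil$, so $K\geq2$. Take the Young diagram with $h-2$ boxes whose first $K-1$ rows have length $t-2$ and whose $K^\text{th}$ row holds the remaining boxes. Fill it with $2,\ldots,h-1$ so that the letters decrease along rows and down columns. Let $X_i$ be the set of letters in row $i$, and let $M_i=h+K+1-i$.

For $i<K$, let $R_i$ be any arrangement of $X_i\cup\{M_i\}$ followed by a second copy of $M_i$. Let $R_K$ be any arrangement of $X_K\cup\{h\}$ followed by $M_K$. Our word is
\begin{equation}\label{EqWord}
w=R_1R_2\cdots R_K\,1.
\end{equation}
It is normalized and has length $h-1+2K$. Example \ref{ExamMain} arises from $t=3$ and $h=5$.

\begin{theorem}\label{ThmShortest}
Let $h>t\geq0$. There is a word $w$ with $\tm w\To=t$ and $\tm w\Ha=h$ if and only if $t\geq3$. In this case, the shortest such words have length
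\[h-1+2\left\lceil\frac{h-2}{t-2}\right\rceil.\]
\end{theorem}

\begin{proof}
Let $w$ be such a word. By Lemma \ref{LemReduce}, some $u=w^{(p)}$ satisfies $\beta_\Ha(u)=h$ and $\beta_\To(u)\leq t$. Since $u$ is nonempty, $t\geq1$. If $t=1$, then every entry of $u$ is a $\To$-record and hence an $\Ha$-record, which gives $h=1$. Thus, $t\geq2$ and $h\geq3$. The hare deletes at least one entry in each step, so Lemma \ref{LemTwo} gives
\begin{equation}\label{EqChain}
0<h-2\leq|\partial_\Ha^2u|\leq|\partial_\To^2u|=\lambda_3+\cdots+\lambda_t\leq(t-2)\lambda_2.
\end{equation}
It follows that $t\geq3$ and $\lambda_1\geq\lambda_2\geq K$. Therefore,
\[|w|\geq|u|+1=\lambda_1+\lambda_2+|\partial_\To^2u|+1\geq2K+h-1.\]

Conversely, let $w=u1$ be the word in \eqref{EqWord}. The $\To$-records of $u$ are the last entries of the words $R_i$. After step $1$, the $i^\text{th}$ cell of the tortoise contains $X_i\cup\{M_i\}$ if $i<K$ and $X_K\cup\{h\}$ if $i=K$. Each cell dominates the next, and the first has $t-1$ entries. Lemma \ref{LemStable} gives $\beta_\To(u)=t$.

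The $\Ha$-records of $u$ are all of the copies of the letters $M_i$. After step $1$, the largest remaining letter is $h$, and it lies in the last cell. Only this cell is leading in step $2$. The hare is then left with one cell containing $h-2$ distinct letters, so $\beta_\Ha(u)=h$. Lemma \ref{LemReduce} completes the proof.
\end{proof}

\begin{remark}\label{RemPad}
By Lemma \ref{LemReduce}, appending a new largest letter changes neither sorting time. Hence, every length above the minimum also occurs. The pairs with $1\leq h\leq t$ are simpler. Here the length must be at least $t+1$. This length is attained by $u1$, where $u$ is a weakly increasing word of length $t$ with $h$ distinct letters, all larger than $1$. Finally, one sorting time is $0$ exactly when the other is. This answers the first part of Question \ref{Quest}.
\end{remark}

Taking $t=3$, we find for every $h\geq4$ a word of length $3h-5$ that the tortoise sorts in three passes and the hare sorts in $h$. No function of $\tm w\To$ can therefore replace $2\tm w\To-2$ in \eqref{EqConj}. We next correct the second conjectured inequality.

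\begin{corollary}\label{CorDiff}
For $m\geq7$, we have
\[\max_{|w|=m}\big(\tm w\Ha-\tm w\To\big)=m+1-\left\lceil\sqrt{8(m-1)}\right\rceil.\]
\end{corollary}

\begin{proof}
Let $\phi(N)=N+2-\lceil\sqrt{8N}\rceil$. This function is nondecreasing on the integers $N\geq2$, and $\phi(6)=1$.

Suppose $w$ is an exceptional word of length $m$ with sorting times $h>t$. Let $K=\lceil(h-2)/(t-2)\rceil$ and $N=h-2+2K$. Theorem \ref{ThmShortest} gives $N\leq m-1$. Also, $N\leq tK\leq(t+2K)^2/8$. Hence,
\[h-t=N+2-(t+2K)\leq\phi(N)\leq\phi(m-1).\]

For the reverse inequality, put $N=m-1$ and $S=\lceil\sqrt{8N}\rceil\geq7$. Let $K$ be an integer nearest to $S/4$, and let $t=S-2K$. Then $t\geq3$, and
\[tK=S^2/8-2(K-S/4)^2\geq N-1/2,\]
so $tK\geq N$. Let $h=N+2-2K$. We have $h-t=\phi(N)\geq1$ and $h-2\leq(t-2)K$. Theorem \ref{ThmShortest} and Remark \ref{RemPad} provide a word of length $m$ with these sorting times.
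\end{proof}

\begin{example}
The two inequalities in \eqref{EqConj} first fail at lengths $10$ and $16$, respectively. The word
\[4.7.10.14.14.3.6.9.13.13.2.5.8.11.12.1\]
has length $16$. The tortoise sorts it in $5$ passes, and the hare needs $11$.
\end{example}

When the diagram in our construction is a rectangle, there are no other shortest words. As in \cite{Postorder}, we can then count by choosing a skeleton and filling its pieces independently.

\begin{theorem}\label{ThmCount}
Let $K\geq2$ and $t\geq3$, and put $h=K(t-2)+2$. The number of normalized words $w$ of length $Kt+1$ with $\tm w\To=t$ and $\tm w\Ha=h$ is
\[\big((t-1)!\big)^K\,\big(K(t-2)\big)!\,\prod_{i=0}^{K-1}\frac{i!}{(t-2+i)!}.\]
\end{theorem}

\begin{proof}
In \eqref{EqWord}, there are $(t-1)!$ choices for each $R_i$ once the diagram has been filled. The hook-length formula \cite{FRT} counts the fillings of the $K\times(t-2)$ rectangle and supplies the remaining factors. We must show that every word $w$ in question has the form \eqref{EqWord}.

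Choose $u=w^{(p)}$ as in the proof of Theorem \ref{ThmShortest}. That proof gives $|u|\geq Kt$, so $w=u1$ and every letter of $u$ is larger than $1$. It also forces $\lambda_1=\lambda_2=K$ and equality in each weak inequality of \eqref{EqChain}. Thus, $\lambda_1=\cdots=\lambda_t=K$, and all $K$ cells of the tortoise are leading in steps $2,\ldots,t$. We can therefore write $u=R_1\cdots R_K$, where each $R_i$ has length $t$ and ends with its largest letter. If $x_{i,1}\geq\cdots\geq x_{i,t}$ are the letters of $R_i$, then $x_{i,r}>x_{i+1,r}$ for all $i<K$ and all $r$. By \eqref{EqChain} and Lemma \ref{LemTwo}, the hare deletes the same $2K$ entries as the tortoise in the first two steps, and it deletes exactly one entry in each later step.

Suppose $x_{i,1}>x_{i,2}$ for some $i<K$. The proof of Lemma \ref{LemTwo} shows that the hare's wall at the end of $R_i$ survives step $2$. By Lemma \ref{LemLists}(c), step $3$ deletes $x_{1,3}$, which is to the left of this wall, as well as an entry to its right. This is impossible, so $x_{i,1}=x_{i,2}$ for all $i<K$.

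The hare's first step deletes these $2K-2$ entries and $x_{K,1}$. Since its second step deletes something, the first step deletes nothing else, and the second deletes only $x_{K,2}$. In particular, $x_{K,2}<x_{K,1}$. From step $2$ onward, each step deletes only one entry, yet it deletes all copies of the largest remaining letter. The $h-1$ entries that survive step $1$ therefore have distinct letters, the largest being $x_{K,2}$. Since $w$ is normalized, $x_{K,2}=h$ and $x_{i,1}=M_i$, and the letters $x_{i,r}$ with $r\geq3$ fill the rectangle as required.
\end{proof}

For $K=2$, the cases $t=3$ and $t=4$ give $4$ and $72$. These agree with the computer counts in \cite{DK} of the exceptional words of length $7$ and of the words of length $9$ on which the hare loses by two passes. The case $K=t=3$ shows that the first inequality in \eqref{EqConj} has exactly $8$ shortest normalized counterexamples.

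\section{Random Words}

Fix $\theta>0$. Until further notice, $w$ is uniformly random in $[k]^m$, where $m\to\infty$ and $m/k\to\theta$. We place the entry $w_p$ at position $p/m$ and give it \emph{depth} $k+1-w_p$. Larger letters have smaller depths.

For each fixed $J$, the sets of positions of the entries of depths $1,\ldots,J$ converge jointly in distribution to independent Poisson processes of intensity $\theta$ on $(0,1)$. Let $\Pi_1,\Pi_2,\ldots$ be an infinite sequence of such processes. We regard it as an infinite word $\Omega$ with an entry of depth $y$ at each point of $\Pi_y$.

Almost surely, the positions in $\Omega$ are distinct and dense, and every nonempty set of entries has a largest letter with finitely many copies. The records form a sequence whose positions increase to $1$. Consequently, Definition \ref{DefCells} applies to $\Omega$. Its cells never become empty, and each step deletes only finitely many entries to the left of any $x<1$. Lemma \ref{LemLists} and the first conclusion of Lemma \ref{LemStable} hold with the same proofs.

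\begin{definition}
A wall in the cell process of $f$ on $\Omega$ is \emph{permanent} if it is never taken down. Let $L_f$ be the position of the first permanent wall, and let $L_f=1$ if there is none.
\end{definition}

The variables $L_\Ha$ and $L_\To$ are defined using the same word $\Omega$. We will see that they determine the two sorting times to first order. We first show that small letters do not disturb large ones.

\begin{lemma}\label{LemRestrict}
Fix $J$. Run the cell process on a finite word or on $\Omega$, and also on the subword of entries of depth at most $J$. In each step, the two processes delete the same entries of depth at most $J$. After each step, the walls of the second process are the ones at which these deletions took place, and they form an initial segment of the walls of the first.
\end{lemma}

\begin{proof}
Whether an entry is a record does not depend on smaller letters, so the deletions agree in step $1$. In any step, the deleted letters weakly decrease from left to right. Each surviving letter is at most the letter that was just deleted at the next wall to its right. Thus, the walls described in the lemma form an initial segment, and no entry of depth at most $J$ remains beyond them. In the next step, a cell containing an entry of depth at most $J$ is therefore a cell of both processes. It is leading in one if and only if it is leading in the other. The lemma follows by induction.
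\end{proof}

For an interval $I\subseteq(0,1]$ of length $|I|$, let $N_f(I,y)$ be the length of the list of the entries in $I$ of depth at most $y$, before any deletions. Put
\[\rho_\To(x)=\theta x\qquad\text{and}\qquad\rho_\Ha(x)=1-e^{-\theta x}.\]
In $\Omega$, the strong law of large numbers and monotonicity in $I$ show that, almost surely,
\begin{equation}\label{EqSLLN}
N_f(I,y)/y\to\rho_f(|I|)\qquad\text{as }y\to\infty,\text{ for every interval }I.
\end{equation}
We need a finite counterpart. For the word $w$, let $Y(\varepsilon)$ be the least positive integer $J$ such that $|N_f(I,y)-y\rho_f(|I|)|\leq\varepsilon y$ for both maps $f$, all intervals $I$, and all $J\leq y\leq k$.

\begin{lemma}\label{LemTight}
For each $\varepsilon>0$, the random variables $Y(\varepsilon)$ are tight as $m\to\infty$.
\end{lemma}

\begin{proof}
Suppose $I$ contains $n=m|I|+O(1)$ positions. Then $N_\To(I,y)$ is binomial with parameters $n$ and $y/k$. The variable $N_\Ha(I,y)$ is a sum of $y$ indicators with mean $1-(1-1/k)^n$. They are negatively correlated because $(1-2/k)^n\leq(1-1/k)^{2n}$. In both cases, the mean is $(\rho_f(|I|)+o(1))y$, uniformly in $y$, and the variance is at most the mean.

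Fix $\eta>0$ with $1/\eta$ an integer. For large $m$, Chebyshev's inequality shows that $|N_f(I,y)-y\rho_f(|I|)|\leq\eta y$ with probability $1-O_\eta(1/y)$. Apply this to the intervals whose endpoints are multiples of $\eta$, taking for $y$ the number $k$ and the integers $\lceil(1+\eta)^i\rceil$ in $[J,k]$. All of these estimates hold simultaneously with probability $1-O_\eta(1/J)$. The quantity $N_f(I,y)$ is monotone in $I$ and $y$, and $\rho_f$ is Lipschitz. For $J\geq1/\eta$, the estimates therefore give an error $O(\eta y)$ for all $I$ and all $2J\leq y\leq k$. It remains to choose $\eta$ small compared with $\varepsilon$.
\end{proof}

\begin{lemma}\label{LemPermanent}
Almost surely, if $\Omega$ has a permanent wall, then there is some $j\geq1$ such that its first $j$ permanent walls $e_1<\cdots<e_j$ satisfy
\[e_1>e_2-e_1>\cdots>e_j-e_{j-1}>1-e_j.\]
Here $e_0=0$.
\end{lemma}

\begin{proof}
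Let $I=(e_{i-1},e_i]$ lie between consecutive permanent walls, or between $0$ and the first one. Let $I'=(e_i,x]$, where $x<1$ and there is no permanent wall in $(e_i,x)$. Only finitely many walls ever stand in $(0,x]$. Hence, from some step onward, $I$ is a leading cell and $I'$ is contained in a cell. Let $D$ be the number of entries deleted from $I'$ before that step.

Suppose $|I'|>|I|$. By \eqref{EqSLLN}, there is a $y$ with $N_f(I',y)-D>N_f(I,y)$. By Lemma \ref{LemLists}, after $N_f(I,y)$ further steps, $I'$ still has an entry of depth at most $y$ while $I$ has none. Then $I$ is not leading in the next step, which is a contradiction. Thus, $|I'|\leq|I|$.

It follows that the gaps between permanent walls weakly decrease. If there is a last permanent wall $e_j$, it also follows that $e_j-e_{j-1}\geq1-e_j$. These inequalities are almost surely strict, since no position in $\Omega$ is the midpoint of two other points taken from the positions and $\{0,1\}$. This proves the lemma when there are finitely many permanent walls.

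For the remaining case, we claim that some cell $(a,b]$ created in step $1$ satisfies $b-a>1-b$. Reveal $\Pi_1,\Pi_2,\ldots$ in order, and let $a$ be the rightmost point seen so far. There is a record at $a$, and the next record belongs to the first later process that meets $(a,1)$. The conditional probability that this process avoids the left half of $(a,1)$ is
\[\frac1{1+e^{\theta(1-a)/2}}\geq\frac1{1+e^{\theta/2}}.\]
Almost surely, one of these successive trials succeeds, which proves the claim. Let $e_j$ be the first permanent wall with $e_j\geq b$. Then $e_{j-1}\leq a$, so $e_j-e_{j-1}\geq b-a>1-e_j$.
\end{proof}

\begin{theorem}\label{ThmLimit}
If $w$ is uniformly random in $[k]^m$ and $m/k\to\theta$, then
\[\left(\frac{\tm w\Ha}m,\frac{\tm w\To}m\right)\longrightarrow\left(\frac{1-e^{-\theta L_\Ha}}\theta,\;L_\To\right)\]
in distribution. The same holds, with $\theta=\log2$, for a uniformly random normalized word of length $m$.
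\end{theorem}

\begin{proof}
Let $p$ be the index of a smallest entry among the last $\lceil\sqrt m\rceil$ entries of $w$. Then $w_p/k\to0$ in probability. We use Lemma \ref{LemTight} and the theorems of Prokhorov and Skorokhod \cite{Billingsley}: a tight sequence in a Polish space has a subsequence that converges in distribution, and that subsequence can be coupled so as to converge almost surely. Thus, every subsequence has a further subsequence along which we can couple the words with $\Omega$ so that the following hold almost surely.
\begin{enumerate}[(i)]
\item For each $J$ and all large $m$, the entries of depth at most $J$ in $w$ correspond to those in $\Omega$, with the same depths and the same left-to-right order. Their positions converge.
\item For each $\varepsilon>0$, the numbers $Y(\varepsilon)$ are bounded in $m$.
\item We have $w_p/k\to0$.
\end{enumerate}
For the first assertion, it suffices to prove that $\tm wf/k\to\rho_f(L_f)$ under these conditions.

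We begin with an observation. Fix a step $r$ and a wall $e$ of $\Omega$ that stands after this step. The entries deleted from $(0,e]$ in the first $r$ steps have depths bounded by some $J$. By (i) and Lemma \ref{LemRestrict}, for large $m$, the first $r$ steps on $w$ agree with those on $\Omega$ up to the wall corresponding to $e$. That is, they have corresponding walls and delete corresponding entries. The same is true of $w^{(p)}$, whose entries we keep in their original positions, because this word eventually contains every entry of $w$ of depth at most $J$.

For the lower bound, let $0<x<L_f$. After some step, the first wall of $\Omega$ lies to the right of $x$. By the observation, the first cell of $w^{(p)}$ then contains $(0,x]$ and has lost a bounded number of entries. Lemmas \ref{LemReduce} and \ref{LemLists}(a) give
\[\tm wf\geq\beta_f\big(w^{(p)}\big)\geq N_f\big((0,x],k-w_p\big)-O(1).\]
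By (ii) and (iii), $\liminf\tm wf/k\geq\rho_f(x)$. We now let $x$ increase to $L_f$.

For the upper bound, we use $\tm wf\leq\beta_f(w)$. If $L_f=1$, then Lemma \ref{LemLists}(c) gives $\beta_f(w)\leq N_f((0,1],k)$, which suffices by (ii). Otherwise, take $e_1,\ldots,e_j$ from Lemma \ref{LemPermanent}. Choose $r$ so that these are the first $j$ walls of $\Omega$ after step $r$. Let $D$ be the number of entries deleted from $(0,e_j]$ in the first $r$ steps. Let $I_1,\ldots,I_j$ be the corresponding cells of $w$, and let $I_{j+1}$ be the rest of $(0,1]$. The lengths of these intervals converge to a strictly decreasing sequence, and $\rho_f$ is strictly increasing. By (ii), there is a $J$ such that, for all large $m$,
\begin{equation}\label{EqLead}
N_f(I_i,y-1)-D\geq N_f(I_{i+1},y)\qquad\text{for all }i\in[j]\text{ and }J<y\leq k.
\end{equation}

Let $s$ be the number of entries of $\Omega$ of depth at most $J$. By the observation, for large $m$, the intervals $I_1,\ldots,I_j$ are leading cells of $w$ in steps $r+1,\ldots,r+s$. Write $N'_f$ for the counts of the entries that remain after step $r+s$. Lemma \ref{LemLists} gives
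\begin{align*}
N'_f(I_i,y-1)&\geq N_f(I_i,y-1)-D-s,\\
N'_f(I_{i+1},y)&\leq\max\{N_f(I_{i+1},y)-s,\,0\}.
\end{align*}
If $N'_f(I_{i+1},y)>0$, then $y>J$, and \eqref{EqLead} shows that $N'_f(I_i,y-1)\geq N'_f(I_{i+1},y)$. This says that $I_i$ dominates $I_{i+1}$. By Lemma \ref{LemStable} and (ii),
\[\beta_f(w)\leq r+s+N_f(I_1,k)=(\rho_f(L_f)+o(1))k.\]
This proves the first assertion.

For normalized words, we use an analogue of Stam's urn model for set partitions \cite{Stam}. Choose $k$ with probability proportional to $k^m2^{-k}$, choose a uniformly random word in $[k]^m$, and normalize it. A normalized word with $d$ letters is obtained with probability proportional to $\sum_k\binom kd2^{-k}=2$, so the result is uniform. Normalizing does not affect sorting times. With $x=k/m$, the weight of $k$ is proportional to $\exp(m(\log x-x\log2))$. The function $\log x-x\log2$ is strictly concave and has its maximum at $1/\log2$. Hence, $m/k\to\log2$ in probability, and the first assertion applies after conditioning on $k$.
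\end{proof}

The construction \eqref{EqWord} needs only finitely many large letters in order to merge the hare's cells. This allows it to occur with positive probability in the limit.

\begin{lemma}\label{LemPositive}
For every $\eta>0$, the event that $L_\To<\eta$ and $L_\Ha>1-\eta$ has positive probability.
\end{lemma}

\begin{proof}
Choose $K\geq2$ and disjoint open intervals $Z_1,\ldots,Z_K$, ordered from left to right in $(0,1)$, with the following property. For all $e_i\in Z_i$, with $e_0=0$ and $e_{K+1}=1$, the $K+1$ gaps $e_i-e_{i-1}$ are strictly decreasing and less than $\eta$.

With positive probability, $\Pi_i$ consists of two points of $Z_i$ for each $i<K$, the process $\Pi_K$ consists of one point of $Z_K$, and $\Pi_{K+1}$ consists of one point of $Z_K$ to the left of it. Condition on these $K+1$ processes. Put $e_i=\max\Pi_i$ for $i\in[K]$, and put $I_i=(e_{i-1},e_i]$ for $i\in[K+1]$.

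The hare's first step deletes all entries of depth at most $K$. The largest remaining letter then lies only in the cell $I_K$. All walls to the left of $e_K$ are taken down in step $2$, so $L_\Ha\geq e_K>1-\eta$.

After the tortoise's first step, its first $K$ cells are $I_1,\ldots,I_K$. Each has exactly one remaining entry of depth at most $K+1$, and these letters strictly decrease from left to right. The interval $I_{K+1}$ has no such entry. For $J\geq K+1$, let $\xi_i(y)$ count the entries in $I_i$ with depths in $(J,J+y]$. The joint law of these counts does not depend on $J$. Since $|I_i|>|I_{i+1}|$, the strong law of large numbers provides a positive integer $D$ such that, with probability at least $1/2$,
\[\xi_i(y-1)+D\geq\xi_{i+1}(y)\qquad\text{for all }i\in[K]\text{ and }y\geq1.\]
Take $J=K+1+D\binom{K+1}2$. Independently of the last event, there is a positive probability that each of $\Pi_{K+2},\ldots,\Pi_J$ is a single point, with the first $KD$ of these points in $I_1$, the next $(K-1)D$ in $I_2$, and so on, ending with $D$ points in $I_K$. If both events occur, then $I_i$ dominates $I_{i+1}$ after step $1$ for every $i\in[K]$. By Lemma \ref{LemStable}, the wall $e_1$ is permanent, so $L_\To=e_1<\eta$.
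\end{proof}

\begin{corollary}\label{CorDensity}
Let $a\geq1$ and $b\geq0$. As $m\to\infty$, the proportion of normalized words $w$ of length $m$ that satisfy
\[\tm w\Ha>a\tm w\To+bm\]
converges to a limit $c(a,b)<1$. This limit is positive if and only if $b<1/(2\log2)=0.721\ldots$.
\end{corollary}

\begin{proof}
Take $\theta=\log2$, and let $g(x)=(1-2^{-x})/\log2$. Then $g$ is increasing, $g(1)=1/(2\log2)$, and $g(x)<x$ for $x>0$.

We claim that the equation $g(L_\Ha)=aL_\To+b$ has probability $0$. Each of $L_\Ha$ and $L_\To$ is either $1$ or the position of an entry of $\Omega$. If $L_\To=1$ or $L_\To=L_\Ha$, then $g(L_\Ha)<L_\To$, so the equation fails. Otherwise, it expresses one position as a fixed function of a different position or of $1$. This is a countable union of null events, which proves the claim.

By Theorem \ref{ThmLimit}, the limit exists and is
\[c(a,b)=\mathbb P\big(g(L_\Ha)>aL_\To+b\big).\]
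It is $0$ if $b\geq g(1)$, and it is positive if $b<g(1)$ by Lemma \ref{LemPositive}. Finally, with positive probability, $\Pi_1$ consists of one point in $(3/4,1)$. In that case, $L_\To>3/4>g(1)$. Therefore, $c(a,b)<1$.
\end{proof}

The limiting proportion of exceptional words is $c(1,0)$, which lies strictly between $0$ and $1$. Since $c(2,1/2)>0$, a positive proportion of normalized words violate both inequalities in \eqref{EqConj} at once.

\section{Concluding Remarks}

We have expressed $c(1,0)$ as a probability in an explicit Poisson model, but we have not evaluated it. It would be interesting to have a formula for this constant, and to know whether the proportions that converge to it increase with $m$. Theorem \ref{ThmCount} leaves open the number of shortest words when $t-2$ does not divide $h-2$. One could also look for an analogue of Theorem \ref{ThmShortest} for each pair of the bounded-repetition maps in \cite{Khan}.

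\end{document}
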